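\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\Aind}{\mathcal{A}_g^{\rm ind}}
\newcommand{\Sieg}{\mathfrak{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{A note on compact families of indecomposable abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study compact subvarieties of the moduli space of indecomposable principally polarized complex abelian varieties of dimension $g$. We prove that for every $g\geq 16$ their maximal dimension is $\lfloor \lfloor g/2\rfloor^2/4\rfloor$, which solves a problem of Grushevsky, Mondello, Salvati Manni and Tsimerman in this range. The lower bound known before was $g-2$. The maximum is attained by unitary Shimura varieties, which are moved off the locus of products by changing the period lattice at two primes. We also show that the maximal dimension is $g-2$ for $g=5$ and $g=7$.
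\end{abstract}

\section{Introduction.}

A principally polarized abelian variety is called indecomposable if it is not a product of two principally polarized abelian varieties of positive dimension, or equivalently if its theta divisor is irreducible. Such varieties form an open subset $\Aind$ of the moduli space $\A_g$, and the Jacobians of smooth curves form a closed subset of $\Aind$. In this paper we determine, for all $g\geq 16$, the largest dimension $d(g)$ of a compact subvariety of $\Aind$. We work over $\CC$ throughout.

For the whole of $\A_g$ the answer was found by Grushevsky, Mondello, Salvati Manni and Tsimerman \cite[Theorem B]{gmst}. The maximal dimension of a compact subvariety of $\A_g$ is
\begin{equation}\label{upper}
\max\left(g-1,\ \left\lfloor \frac{\lfloor g/2\rfloor^2}{4}\right\rfloor\right),
\end{equation}
and for $g\geq 16$ this is equal to the second of the two numbers. On the other hand, the complement of $\Aind$ in the Satake compactification has codimension $g-1$, so general complete intersections give
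\begin{equation}\label{lower}
d(g)\geq g-2.
\end{equation}

The quadratic term in (\ref{upper}) comes from compact Shimura varieties attached to Hermitian forms over a quartic CM field. In their most obvious form these varieties do not lie in $\Aind$: if the period lattice is an orthogonal sum of sublattices defined over the CM field, then some members of the family are products. We are free to change the lattice, that is, to apply a Hecke correspondence. However, the non-simple members of the family stay non-simple, and one lattice has to prevent all of them from splitting.

A simple version of this idea already improves (\ref{lower}) for large $g$. Let $A$ run over one of the above families in $\A_h$, taken with a level two structure. Fix $B\in\A_h$ with $\End B=\ZZ$. There are no nonzero homomorphisms between $A$ and $B$, because $B$ is simple and $\End A\neq\ZZ$. The quotient
\begin{equation}\label{glue}
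X=(A\times B)/G,
\end{equation}
where $G$ is the graph of a symplectic isomorphism $A[2]\to B[2]$, is principally polarized. A splitting of $X$ is given by an idempotent $e\in\End X$, and after replacing $e$ by $1-e$ we may assume that $e$ is zero on $B$. Then $e$ is zero on $A\cap B=A[2]$, so its restriction to $A$ is an idempotent divisible by two, and hence $e=0$. Thus every $X$ is indecomposable. The price is that $g=2h$, so this standard gluing only gives families of dimension about $g^2/64$.

Our main results, Theorems \ref{even} and \ref{odd}, show that no such loss is necessary. Together with (\ref{upper}) they give
\begin{equation}\label{answer}
d(g)=\left\lfloor \frac{\lfloor g/2\rfloor^2}{4}\right\rfloor\quad\mbox{for all } g\geq 16.
\end{equation}
The lattice is modified at two primes. The first modification excludes the idempotents that commute with the CM field. To any other idempotent we attach a nonzero integer of bounded size, and the second modification makes this integer divisible by an arbitrarily high power of a prime.

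The study of compact subvarieties of these moduli spaces goes back to the theorem of Diaz \cite{diaz} for curves and the theorem of Keel and Sadun \cite{ks} for $\A_g$. The latter paper also discusses $\Aind$. Flapan \cite{flapan} constructed compact families of indecomposable abelian varieties with prescribed monodromy; their dimensions are at most linear in $g$. The problem of determining $d(g)$ is posed in \cite{gmst}, where it is also asked whether one can find compact Shimura subvarieties of $\Aind$ of high dimension. The Shimura varieties that we use are of the type shown to be extremal in \cite{gmst}, and the upper bound in (\ref{answer}) is taken from there. What is new here is the choice of the lattice.

For $g\leq 15$, formulas (\ref{upper}) and (\ref{lower}) leave the two possibilities $g-2$ and $g-1$. In the last section we deduce from the recent modularity theorem of \cite{ggi,yao} that $d(5)=3$ and $d(7)=5$. We do not decide between the two possibilities for $g=6$ and $8\leq g\leq 15$. The companion problem of \cite{gmst}, on compact subvarieties through a very general point of $\Aind$, also remains open for $g=6$ and $g\geq 8$.

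\section{The even-dimensional case}

In this section $g=2m$. We first describe abelian subvarieties in terms of linear algebra and recall the construction of the compact families. We then construct the lattice.

Let $(V,\psi)$ be a symplectic vector space over $\QQ$ of dimension $2g$. For an endomorphism $x$ we write $x^*$ for its adjoint with respect to $\psi$. The Siegel space $\Sieg_g$ is the set of complex structures $J$ on $V_\RR$ that preserve $\psi$ and for which
\begin{equation}\label{euclid}
\langle u,v\rangle_J=\psi(u,Jv)
\end{equation}
is positive definite. If $x$ commutes with $J$, then so does $x^*$, and $x^*$ is also the adjoint of $x$ with respect to (\ref{euclid}).

A lattice $L\subset V$ is {\it self-dual} if $\psi$ is integral and unimodular on it. A self-dual lattice and a point $J\in\Sieg_g$ define a principally polarized abelian variety $A(L,J)=V_\RR/L$. Any two self-dual lattices differ by an element of ${\rm Sp}(V)$. If we replace finitely many of the completions $L_q=L\otimes\ZZ_q$ of a self-dual lattice by arbitrary self-dual $\ZZ_q$-lattices, we obtain the completions of another self-dual lattice.

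{\noindent\bf Definition.} A {\it projector} for $J$ is an element $e\in\End_\QQ V$ such that
\[
e^2=e=e^*,\qquad eJ=Je,\qquad e\neq 0,1.
\]
Its {\it exponent} with respect to $L$ is the least positive integer $\nu$ such that $\nu eL\subset L$.

Projectors correspond bijectively to the abelian subvarieties of $A(L,J)$ other than zero and the whole variety \cite[Section 5.3]{bl}. A product decomposition of $A(L,J)$ is an orthogonal decomposition of $L$ whose summands span $J$-stable subspaces. Therefore $A(L,J)$ is decomposable if and only if $J$ has a projector of exponent one.

{\noindent\bf Definition.} A {\it unitary datum} of signature $(m_+,m_-)$, where $m_++m_-=m$, consists of the following objects:
\begin{itemize}
\item A real quadratic field $F=\QQ(r)$, where $r^2=\Delta$ is a positive integer, with real embeddings $\sigma_0,\sigma_1$ and nontrivial automorphism $f\mapsto f'$.
\item A CM field $K=F(k)$, where $k^2=-\delta$ and $\delta\in F$ is totally positive.
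\item Elements $\alpha_1,\ldots,\alpha_m\in F$ such that all $\sigma_0(\alpha_i)$ are positive and exactly $m_+$ of the numbers $\sigma_1(\alpha_i)$ are positive.
\end{itemize}

Data of every signature exist, since we can take each $\alpha_i$ to be $1$ or $\pm r$. Given a datum, let $V=K^m$ with standard basis $u_1,\ldots,u_m$, and put
\begin{equation}\label{psi}
\psi(x,y)=\Tr_{K/\QQ}\left(\frac{1}{2k}\sum_{i=1}^m\alpha_i\bar x_iy_i\right).
\end{equation}
This is a symplectic form on a space of dimension $4m=2g$, and $r^*=r$, $k^*=-k$. The subspace $U=F^m$ is Lagrangian, $V=U\oplus kU$, and
\begin{equation}\label{Q}
Q(x,y)=\psi(x,ky)=\Tr_{F/\QQ}\left(\sum_{i=1}^m\alpha_ix_iy_i\right),\qquad x,y\in U,
\end{equation}
is a nondegenerate symmetric form on $U$.

Let $D\subset\Sieg_g$ be the set of those $J$ that commute with $K$. For a self-dual lattice $L$, which we do not assume to be stable under the ring of integers of $K$, let
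\[
Z(L)=\{A(L,J):J\in D\}\subset\A_g.
\]
This is a Shimura subvariety of a classical type (see \cite{shimura} and \cite[Section 9.6]{bl}). We write $V_\RR=V_{\sigma_0}\oplus V_{\sigma_1}$, where $V_\sigma=V\otimes_{F,\sigma}\RR$. The projection $V\to V_{\sigma_0}$ is injective.

\begin{prop}\label{basic}
The set $Z(L)$ is a compact algebraic subvariety of $\A_g$ of dimension $m_+m_-$. Every $J\in D$ acts on $V_{\sigma_0}$ as $k/\sqrt{\sigma_0(\delta)}$. If $x\in\End_\QQ V$ commutes with $r$ and with some $J\in D$, then $x$ is $K$-linear.
\end{prop}

{\bf Proof.} On $V_\sigma$ the operator $I=k/\sqrt{\sigma(\delta)}$ is a complex structure, and $\psi(x,kx)$ is a Hermitian form with respect to it. Its signature is $(m,0)$ for $\sigma_0$ and $(m_+,m_-)$ for $\sigma_1$. An element $J\in D$ commutes with $I$, so $V_\sigma$ is the orthogonal sum of two subspaces on which $J=I$ and $J=-I$. By positivity of (\ref{euclid}), the Hermitian form is positive definite on the first and negative definite on the second. Conversely, such decompositions of the two spaces $V_\sigma$ define a point of $D$. Hence $J=I$ on $V_{\sigma_0}$, and $D$ is the symmetric domain of $U(m_+,m_-)$, embedded in $\Sieg_g$ as a complex submanifold of dimension $m_+m_-$.

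The Hermitian form $\sum\alpha_i\bar x_ix_i$ is definite at $\sigma_0$, so it is anisotropic over $K$. By the compactness criterion \cite{bhc,mt}, the stabilizer $\Gamma$ of $L$ in its unitary group acts on $D$ with compact quotient. The holomorphic map $\Gamma\backslash D\to\A_g$ has discrete fibers. Its image is therefore a compact analytic subset of dimension $m_+m_-$, and it is algebraic by Chow's theorem.

Finally, if $x$ commutes with $r$ and $J$, then $xk-kx$ is an $F$-linear endomorphism of $V$ that vanishes on $V\otimes_{F,\sigma_0}\RR$. Hence it is zero. \hfill$\square$

We can now state the main result of this section.

\begin{theo}\label{even}
Let a unitary datum of signature $(m_+,m_-)$ and an integer $n\geq 1$ be given. There exists a self-dual lattice $L\subset V$ with the following properties.

\noindent{\bf A.} For every $J\in D$, every projector for $J$ has exponent greater than $n$.

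\noindent{\bf B.} The compact subvariety $Z(L)$, of dimension $m_+m_-$, is contained in $\Aind$.
\end{theo}

{\bf Remark.} The varieties $Z(L)$ for different $L$ are components of Hecke translates of one another. Every Hermitian form over $K$ can be diagonalized, so the diagonal shape of (\ref{psi}) is not a restriction. Thus every Shimura variety of this type can be moved into $\Aind$ by a Hecke correspondence.

{\bf Example: the case $g=16$.} Take $F=\QQ(\sqrt2)$ with $\sigma_0(\sqrt 2)>0$, take $k=\sqrt{-1}$, and let
\[
(\alpha_1,\ldots,\alpha_8)=(1,1,1,1,\sqrt2,\sqrt2,\sqrt2,\sqrt2).
\]
The signature is $(4,4)$, and in the proof below one can use the primes $p=2$ and $\ell=7$. We obtain a compact subvariety of $\A_{16}^{\rm ind}$ of dimension $16$. By \cite[Theorem A]{gmst}, a compact subvariety through a very general point of $\A_{16}$ has dimension at most $15$.

The proof rests on the following local statement. For an endomorphism $y$ of a $\QQ_p$-vector space with a chosen basis, let $\|y\|$ be the maximum of the $p$-adic absolute values of its matrix entries. We say that $y$ {\it preserves the flag} of a sequence of vectors $w_1,\ldots,w_h$ if it preserves the span of $w_1,\ldots,w_i$ for every $i\leq h$.

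\begin{prop}\label{contract}
Let $W$ be a symplectic space over $\QQ_p$, and let $w_1,\ldots,w_h$ be a basis of a Lagrangian subspace. Let $\mathfrak a\subset\End W$ be a linear subspace, no nonzero element of which preserves the flag of $w_1,\ldots,w_h$. Then there are a basis of $W$, a constant $C$ and self-dual lattices $\Lambda^{(t)}\subset W$, $t=1,2,\ldots$, such that
\begin{equation}\label{small}
y\in\mathfrak a,\quad y\Lambda^{(t)}\subset\Lambda^{(t)}\quad\Longrightarrow\quad\|y\|\leq Cp^{-t}.
\end{equation}
\end{prop}

{\bf Proof.} Complete the $w_i$ to a symplectic basis $w_i,w_i^\vee$, and put
\[
(b_1,\ldots,b_{2h})=(w_1,\ldots,w_h,w_h^\vee,\ldots,w_1^\vee),\qquad
(a_1,\ldots,a_{2h})=(-h,\ldots,-1,1,\ldots,h).
\]
The vectors $p^{ta_i}b_i$ again form a symplectic basis, so they span a self-dual lattice $\Lambda^{(t)}$. Write $yb_j=\sum_i y_{ij}b_i$. Then $y$ preserves $\Lambda^{(t)}$ if and only if $y_{ij}\in p^{t(a_i-a_j)}\ZZ_p$ for all $i,j$, and in that case $|y_{ij}|_p\leq p^{-t}$ for $i>j$.

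An endomorphism with $y_{ij}=0$ for all $i>j$ preserves the flag. So the linear map $y\mapsto(y_{ij})_{i>j}$ is injective on $\mathfrak a$, and we take for $C$ the norm of a left inverse of this map. \hfill$\square$

We need two flags to which Prop. \ref{contract} applies, one for self-adjoint and one for skew-adjoint $K$-linear endomorphisms.

\begin{prop}\label{flags}
{\bf A.} There is a $\QQ$-basis $w_1,\ldots,w_g$ of $U$ such that, for every prime $p$, every $K$-linear self-adjoint endomorphism of $V\otimes\QQ_p$ preserving the flag of $w_1,\ldots,w_g$ is a scalar in $\QQ_p$.

\noindent{\bf B.} Let $v:F\to\QQ_\ell$ be an embedding. Every $K$-linear skew-adjoint endomorphism of $V\otimes_{F,v}\QQ_\ell$ preserving the flag of $u_1,\ldots,u_m$ is zero.
\end{prop}

{\bf Proof.} In both cases the endomorphism $y$ preserves the span of $U$. Being $K$-linear, it is determined by its restriction to this span. If $y^*=\pm y$, then by (\ref{Q}) the restriction satisfies $Q(yx,x')=\pm Q(x,yx')$. Hence, if it is triangular in a $Q$-orthogonal basis, then it is diagonal, and in the skew-adjoint case it is zero. The basis $u_1,\ldots,u_m$ of $U\otimes_{F,v}\QQ_\ell$ is orthogonal, which proves part B.

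For part A we use the following fact. If $N$ is a nondegenerate quadratic space over $\QQ$ and $x\in N$ is nonzero, then $N$ has an orthogonal basis none of whose vectors is orthogonal to $x$. This is clear if $\dim N=1$. Otherwise, choose $w$ not proportional to $x$ with $Q(w,w)\neq0$ and $Q(w,x)\neq0$; these are nonempty Zariski open conditions. The projection of $x$ to $w^\perp$ is nonzero, and we conclude by induction.

Choose $w_1\in U$ with $Q(w_1,w_1)\neq0$. Since $r$ has no rational eigenvectors, the projection of $rw_1$ to $w_1^\perp$ is nonzero. Applying the above fact to this projection, we obtain an orthogonal basis $w_1,\ldots,w_g$ of $U$ with
\begin{equation}\label{connected}
Q(rw_1,w_j)\neq0,\qquad j=2,\ldots,g.
\end{equation}
If $y$ is as in part A, then $yw_j=y_jw_j$ for some $y_j\in\QQ_p$. Since $y$ commutes with $r$,
\[
y_1Q(rw_1,w_j)=Q(yrw_1,w_j)=y_jQ(rw_1,w_j).
\]
By (\ref{connected}) all the $y_j$ are equal, so $y$ is a scalar. \hfill$\square$

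{\bf Proof of Theorem \ref{even}.} Part B follows from part A and Prop. \ref{basic}. To prove part A, fix a prime $p$, a prime $\ell\neq p$ that splits in $F$, and a self-dual lattice $L^0$. We put $L_q=L^0_q$ for $q\neq p,\ell$. We choose $L_p$ first and $L_\ell$ afterwards.

{\it The lattice at $p$.} Let $\mathfrak a$ be the space of $K$-linear self-adjoint endomorphisms of $V\otimes\QQ_p$ with trace zero over $\QQ_p$. By Prop. \ref{flags}.A it satisfies the hypothesis of Prop. \ref{contract}. We put $L_p=\Lambda^{(t)}$, where $t$ is so large that
\begin{equation}\label{t}
Cp^{-t}<\frac1{2gn}.
\end{equation}
Suppose that $e$ is a $K$-linear projector of rank $\rho$, and that $\nu eL_p\subset L_p$ for some positive integer $\nu\leq n$. Then $y=\nu(2g\,e-\rho)$ lies in $\mathfrak a$ and preserves $L_p$. It has the eigenvalue $-\nu\rho$, a nonzero integer of absolute value less than $2gn$. Therefore $\|y\|\geq|\nu\rho|_p>1/(2gn)$, which contradicts (\ref{small}) and (\ref{t}). We conclude that, whatever the choice of $L_\ell$, every $K$-linear projector has exponent greater than $n$.

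{\it The lattice at $\ell$.} Let $v_1,v_2:F\to\QQ_\ell$ be the two embeddings. They give an orthogonal decomposition
\[
V\otimes\QQ_\ell=V_1\oplus V_2,\qquad V_i=V\otimes_{F,v_i}\QQ_\ell .
\]
Both summands are stable under $K$, and $r$ acts on them by opposite nonzero scalars in $\ZZ_\ell$. By Prop. \ref{flags}.B, we can apply Prop. \ref{contract} to the space of $K$-linear skew-adjoint endomorphisms of $V_1$. Let $\Lambda_1^{(s)}\subset V_1$ be the resulting lattices and $C_1$ the constant. Fix any self-dual lattice $\Lambda_2\subset V_2$, and put
\begin{equation}\label{Lell}
L_\ell=\Lambda_1^{(s)}\oplus\Lambda_2 .
\end{equation}
This defines a self-dual lattice $L$ depending on $s$. The operator $r$ preserves $L_\ell$ for every $s$. Hence there is a positive integer $b$, {\it independent of $s$}, such that
\begin{equation}\label{b}
b\,rL\subset L,\qquad b\,k\Lambda_2\subset\Lambda_2 .
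\end{equation}

Let $J\in D$, and let $e$ be a projector for $J$ of exponent $\nu\leq n$. We show that $e$ commutes with $r$ as soon as $s$ exceeds a bound independent of $J$ and $e$. Consider the operator
\begin{equation}\label{c}
c=\nu b\,(er-re).
\end{equation}
It commutes with $J$ and satisfies
\[
cL\subset L,\qquad c^*=-c,\qquad cr=-rc .
\]
In particular $c^2$ is $F$-linear, and we can define
\begin{equation}\label{theta}
\theta=\Tr_F(c^4)\in F,
\end{equation}
where $V$ is regarded as a vector space of dimension $2m$ over $F$. Since $c$ preserves a lattice, $\theta$ is an algebraic integer, and so its norm $\theta\theta'$ lies in $\ZZ$.

We first bound this integer from above. With respect to (\ref{euclid}), the operators $e$ and $r$ are self-adjoint, with $e^2=e$ and $r^2=\Delta$. So their norms are $1$ and $\sqrt\Delta$, and the norm of $c$ is at most $2nb\sqrt\Delta$. Since $\sigma(\theta)$ is the trace of $c^4$ on $V_\sigma$, we get
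\begin{equation}\label{arch}
|\theta\theta'|\leq C_2,\qquad C_2=(2m)^2\bigl(2nb\sqrt\Delta\bigr)^8 .
\end{equation}

Next we estimate it $\ell$-adically. Put
\[
z=b\,ckc .
\]
Both $z$ and $c^2$ commute with $r$ and with $J$, so by Prop. \ref{basic} both are $K$-linear. Moreover $z^*=-z$. Using $c^2k=kc^2$ and $c\delta=\delta'c$, we find
\begin{equation}\label{key}
z^2=b^2\,ckc^2kc=b^2\,ck^2c^3=-b^2\delta'c^4 .
\end{equation}
The operator $c$ anticommutes with $r$, so it interchanges $V_1$ and $V_2$. By (\ref{Lell}) and (\ref{b}), the restriction of $z$ to $\Lambda_1^{(s)}$ is the composition
\[
\Lambda_1^{(s)}\stackrel{c}{\longrightarrow}\Lambda_2\stackrel{bk}{\longrightarrow}\Lambda_2\stackrel{c}{\longrightarrow}\Lambda_1^{(s)} .
\]
Thus $z|_{V_1}$ is a $K$-linear skew-adjoint endomorphism preserving $\Lambda_1^{(s)}$, and (\ref{small}) gives $\|z|_{V_1}\|\leq C_1\ell^{-s}$. Taking the trace of (\ref{key}) on $V_1$, we obtain
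\[
|v_1(b^2\delta'\theta)|_\ell\leq C_1^2\,\ell^{-2s}.
\]
We also have $v_1(\theta')\in\ZZ_\ell$, because $\theta'$ is an algebraic integer. Therefore
\begin{equation}\label{ladic}
|\theta\theta'|_\ell\leq C_3\,\ell^{-2s},\qquad C_3=C_1^2/|v_1(b^2\delta')|_\ell .
\end{equation}

The constants $C_2$ and $C_3$ do not depend on $s$, $J$ or $e$. We now fix $s$ such that $\ell^{2s}>C_2C_3$. Every nonzero integer $a$ satisfies $|a|\cdot|a|_\ell\geq1$, so (\ref{arch}) and (\ref{ladic}) force $\theta=0$. Then the trace of $c^4$ on $V_\RR$ is zero. Since $c$ is skew-adjoint for the positive definite form (\ref{euclid}), it follows that $c=0$.

Hence $e$ commutes with $r$, and by Prop. \ref{basic} it is $K$-linear. This was excluded by the choice of $L_p$. So no $J\in D$ has a projector of exponent at most $n$. \hfill$\square$

\section{The odd-dimensional case}

We now let $g=2m+1$ and add a fixed elliptic curve to the families of the previous section. Two new points have to be checked. The elliptic curve must not map nontrivially to any member of the family, and the lattice at $p$ must also prevent this curve from splitting off.

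Fix a unitary datum, and let $V$ and $D$ be as before, so that $\dim_\QQ V=4m$. Let $\iota:K\to\CC$ be the embedding that extends $\sigma_0$ and sends $k$ to $i\sqrt{\sigma_0(\delta)}$. By Prop. \ref{basic}, it identifies $V_{\sigma_0}$ with $\CC^m$ in such a way that every $J\in D$ acts as multiplication by $i$, and the image of $V$ is $\iota(K)^m$.

Choose a point $\tau$ of the upper half-plane with
\begin{equation}\label{tau}
\tau\notin\iota(K).
\end{equation}
Let $E=\CC/(\ZZ+\ZZ\tau)$, and let $W=\QQ+\QQ\tau$ be its rational homology, with its principal polarization and complex structure $J_E$. We consider the orthogonal sum $\widehat V=V\oplus W$ and the complex structures $\widehat J=J\oplus J_E$. For a self-dual lattice $L\subset\widehat V$ we put
\[
\widehat Z(L)=\{A(L,\widehat J):J\in D\}\subset\A_g .
\]
The stabilizer of $L$ in the unitary group, acting trivially on $W$, is an arithmetic subgroup. Hence, as in Prop. \ref{basic}, $\widehat Z(L)$ is a compact subvariety of dimension $m_+m_-$. Condition (\ref{tau}) allows us to take $\tau$ imaginary quadratic, and then $\widehat Z(L)$ is a Shimura subvariety.

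\begin{prop}\label{blocks}
Let $J\in D$ and let $e$ be a projector for $\widehat J$. Then one of $e$ and $1-e$ has the form $e_V\oplus0$, where $e_V$ is a nonzero self-adjoint idempotent of $V$ commuting with $J$.
\end{prop}

{\bf Proof.} Let $h:W\to V$ be the off-diagonal block of $e$. The induced map $W_\RR=\CC\to V_{\sigma_0}=\CC^m$ is complex linear, so $\iota(h(\tau))=\tau\,\iota(h(1))$. Both $\iota(h(1))$ and $\iota(h(\tau))$ lie in $\iota(K)^m$, so by (\ref{tau}) both vanish. Thus $h=0$, and the other off-diagonal block, which is the adjoint of $h$, is zero as well. The block of $e$ on $W$ is an idempotent of the field $\End E\otimes\QQ$, so it is $0$ or $1$. \hfill$\square$

\begin{theo}\label{odd}
Let a unitary datum of signature $(m_+,m_-)$, a point $\tau$ satisfying (\ref{tau}) and an integer $n\geq1$ be given. There exists a self-dual lattice $L\subset\widehat V$ with the following properties.

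\noindent{\bf A.} For every $J\in D$, every projector for $\widehat J$ has exponent greater than $n$.

\noindent{\bf B.} The compact subvariety $\widehat Z(L)$, of dimension $m_+m_-$, is contained in $\Aind$.
\end{theo}

{\bf Proof.} The projectors $e$ and $1-e$ have the same exponent, so by Prop. \ref{blocks} it is enough to consider $e=e_V\oplus0$. The case $e_V=1$ is now allowed. Choose $p$, $\ell$ and a self-dual lattice $L^0\subset\widehat V$ as before, and put $L_q=L^0_q$ for $q\neq p,\ell$.

Let $\mathfrak a$ be the space of endomorphisms $y\oplus0$ of $\widehat V\otimes\QQ_p$, where $y$ is $K$-linear and self-adjoint, with no condition on the trace. Let $w_1,\ldots,w_{2m}$ be the basis of $U$ from Prop. \ref{flags}.A, and let $w\in W$ be nonzero. The vectors
\begin{equation}\label{flagodd}
w_1+w,\ w_2,\ \ldots,\ w_{2m},\ w
\end{equation}
form a basis of a Lagrangian subspace of $\widehat V$. Suppose that $y\oplus0\in\mathfrak a$ preserves their flag. Projecting to $V$, we see that $y$ preserves the flag of $w_1,\ldots,w_{2m}$, so it is a scalar. Then $yw_1$ is a multiple of $w_1+w$, and so $y=0$.

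We can therefore apply Prop. \ref{contract}, and we put $L_p=\Lambda^{(t)}$ with $Cp^{-t}<1/n$. If $e_V$ is $K$-linear and $1\leq\nu\leq n$, then $\nu e$ lies in $\mathfrak a$ and has the eigenvalue $\nu$, with $|\nu|_p\geq1/n$. By (\ref{small}) it does not preserve $L_p$.

At the prime $\ell$ we put
\[
L_\ell=\Lambda_1^{(s)}\oplus\Lambda_2\oplus\Lambda_W,
\]
where the first two summands are as in (\ref{Lell}), and $\Lambda_W$ is a fixed self-dual lattice in $W\otimes\QQ_\ell$. The operator $r\oplus0$ preserves $L_\ell$. So there is a positive integer $b$, independent of $s$, such that $b(r\oplus0)$ preserves $L$ and $bk$ preserves $\Lambda_2$.

Suppose that $e$ has exponent $\nu\leq n$, and let $c=\nu b(e_Vr-re_V)$. Then $c\oplus0$ preserves $L$. Hence $c$ preserves the lattice $L\cap V$, whose completion at $\ell$ is $\Lambda_1^{(s)}\oplus\Lambda_2$. The derivation of (\ref{arch}) and (\ref{ladic}) used no other property of the lattice preserved by $c$. So for $\ell^{2s}>C_2C_3$ we again get $c=0$. By Prop. \ref{basic} the idempotent $e_V$ is $K$-linear, which contradicts the choice of $L_p$. This proves part A, and part B follows. \hfill$\square$

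\begin{theo}\label{main}
For every $g\geq2$ the space $\Aind$ contains a compact Shimura subvariety of dimension $\lfloor\lfloor g/2\rfloor^2/4\rfloor$. For $g\geq16$ this is the maximal dimension of a compact subvariety of $\Aind$.
\end{theo}

{\bf Proof.} Let $m=\lfloor g/2\rfloor$, and apply Theorem \ref{even} or Theorem \ref{odd} with $m_+=\lceil m/2\rceil$ and $m_-=\lfloor m/2\rfloor$. Then $m_+m_-=\lfloor m^2/4\rfloor$. For $g\geq16$ this number is equal to the upper bound (\ref{upper}). \hfill$\square$

\section{The low-dimensional case}

For $g\leq15$ the question is whether a compact subvariety of $\A_g$ of dimension $g-1$ can avoid all products. We show that it cannot when there are no cusp forms of weight $2g$. Nothing in this section is needed for Theorem \ref{main}.

Let $\EE$ be the Hodge bundle, let $\lambda_i=c_i(\EE)$, and let $\pi:\Sieg_g\to\A_g$ be the quotient map. A point or a subvariety of $\A_g$ is {\it Hodge-generic} if it lies in no proper special subvariety. We use three known results.

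\begin{itemize}
\item For $3\leq g\leq15$, every irreducible compact subvariety of $\A_g$ of dimension $g-1$ is Hodge-generic. This is part of the classification of compact subvarieties of maximal dimension in \cite{gmst}.

\item Let $Y\subset\Sieg_g$ and $Z\subset\A_g$ be irreducible algebraic subvarieties. If a component of $Y\cap\pi^{-1}(Z)$ has dimension greater than $\dim Y+\dim Z-\dim\A_g$, then its image lies in a proper weakly special subvariety of $\A_g$. This is a case of the Ax--Schanuel theorem \cite[Theorem 1.1]{mpt}. Since ${\rm PSp}_{2g}$ is simple, a proper weakly special subvariety through a Hodge-generic point is a single point (see \cite{moonen}).

\item The generating series of the Noether--Lefschetz cycles on $\A_g$ is a modular form of weight $2g$ for ${\rm SL}_2(\ZZ)$ with values in $H^{2g-2}(\A_g,\QQ)$. Its constant term is a nonzero multiple of $\lambda_{g-1}$, and its next coefficient is the class of the product locus $\A_1\times\A_{g-1}$. This is the cohomological form of a conjecture of Greer and Lian, proved in the preprints \cite{ggi,yao}.
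\end{itemize}

The next proposition combines the positivity of the Hodge bundle, as used in \cite{ks}, with the way in which the Ax--Schanuel theorem is used in \cite{ku,gmst} to produce intersections of the expected dimension.

\begin{prop}\label{positive}
If $Z\subset\A_g$ is an irreducible compact Hodge-generic subvariety of dimension $g-1$, then $\int_Z\lambda_{g-1}>0$.
\end{prop}

{\bf Proof.} We may pass to a level cover and resolve the singularities of $Z$. The fiber of $\EE^*$ at $J$ is $(V_\RR,J)$, so the projective bundle $\mathcal P$ of lines in $\EE^*|_Z$ consists of pairs $(J,P)$, where $P\subset V_\RR$ is a $J$-stable real plane. Let $\omega$ be the Chern form of $\mathcal O(1)$ on $\mathcal P$ for the Hodge metric. Since $c(\EE)c(\EE^*)=1$, the Segre classes of $\EE^*$ are the $\lambda_i$, and
\[
\int_Z\lambda_{g-1}=\int_{\mathcal P}\omega^{2g-2}.
\]
A tangent vector to $\Sieg_g$ at $J$ is an endomorphism $\xi$ of $V_\RR$ that anticommutes with $J$ and is symmetric for (\ref{euclid}). By the curvature formula of Griffiths \cite{griffiths}, the form $\omega$ at $(J,P)$ is the sum of the Fubini--Study form in the vertical directions and a positive multiple of $|\xi u|^2$ in the horizontal directions, where $u\in P$ is a unit vector. So $\omega$ is semipositive, and it suffices to find one point at which it is positive definite.

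Let $S\subset\Sieg_g$ be a small connected smooth open piece of $\pi^{-1}(Z)$. Consider the map $\Phi(J,P)=P$ from $\mathcal P|_S$ to the Grassmannian of real planes in $V_\RR$. Its fiber over $P$ is $S\cap Y_P$, where
\[
Y_P=\{J\in\Sieg_g:JP=P\}\cong\Sieg_1\times\Sieg_{g-1}
\]
is an algebraic subvariety of codimension $g-1$. The set where $\Phi$ has maximal rank is open, and Hodge-generic points are dense in $S$. We can therefore choose $(J,P)$ of maximal rank with $J$ Hodge-generic.

By the Ax--Schanuel theorem, $J$ is an isolated point of $S\cap Y_P$. Since the rank of $\Phi$ is constant near $(J,P)$, the differential $d\Phi$ is injective there, and so $T_JS\cap T_JY_P=0$. If $\xi\in T_JS$ and $\xi u=0$, then $\xi Ju=-J\xi u=0$. Then $\xi$ vanishes on $P$, so it is tangent to $Y_P$, and hence $\xi=0$. Therefore $\omega$ is positive definite at $(J,P)$. \hfill$\square$

\begin{theo}\label{low}
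For $g=3,4,5,7$, every compact subvariety of $\A_g$ of dimension $g-1$ meets $\A_1\times\A_{g-1}$. For these $g$ we have $d(g)=g-2$, and this is also the maximal dimension of a compact subvariety through a very general point of $\Aind$.
\end{theo}

{\bf Remark.} The values for $g\leq 4$ were already known (see \cite{gmst}). We include $g=3,4$ because the proof is the same.

{\bf Proof of Theorem \ref{low}.} For these $g$ the space of modular forms of weight $2g$ is spanned by the Eisenstein series, whose first two coefficients are nonzero. By the modularity theorem, $\lambda_{g-1}$ is then a multiple of the class of $\A_1\times\A_{g-1}$. If an irreducible compact subvariety $Z$ of dimension $g-1$ were disjoint from this locus, we would have $\int_Z\lambda_{g-1}=0$. But $Z$ is Hodge-generic, so this contradicts Prop. \ref{positive}. Hence $d(g)\leq g-2$. The complete intersections that give (\ref{lower}) can be chosen through any point of $\Aind$, which completes the proof. \hfill$\square$

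\begin{thebibliography}{99}

\bibitem{gmst}
S. Grushevsky, G. Mondello, R. Salvati Manni, J. Tsimerman, {\it Compact subvarieties of the moduli space of complex Abelian varieties}, arXiv:2404.06009.

\bibitem{diaz}
S. Diaz, {\it A bound on the dimensions of complete subvarieties of $\mathcal M_g$}, Duke Math. J. {\bf 51} (1984), 405--408.

\bibitem{ks}
S. Keel, L. Sadun, {\it Oort's conjecture for $A_g\otimes\CC$}, J. Amer. Math. Soc. {\bf 16} (2003), 887--900.

\bibitem{flapan}
L. Flapan, {\it Complete families of indecomposable non-simple abelian varieties}, arXiv:1906.10803.

\bibitem{ggi}
L. Garc\'{\i}a, F. Greer, A. Iribar L\'opez, {\it Symplectic Noether--Lefschetz modularity}, arXiv:2611.37860.

\bibitem{yao}
H. Yao, {\it Cohomological modularity of Noether--Lefschetz cycles on $\mathcal A_g(N)$}, arXiv:2611.37619.

\bibitem{bl}
C. Birkenhake, H. Lange, {\it Complex Abelian Varieties}, second edition, Grundlehren der mathematischen Wissenschaften 302, Springer, 2004.

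\bibitem{shimura}
G. Shimura, {\it On analytic families of polarized abelian varieties and automorphic functions}, Ann. of Math. {\bf 78} (1963), 149--192.

\bibitem{bhc}
A. Borel, Harish-Chandra, {\it Arithmetic subgroups of algebraic groups}, Ann. of Math. {\bf 75} (1962), 485--535.

\bibitem{mt}
G. D. Mostow, T. Tamagawa, {\it On the compactness of arithmetically defined homogeneous spaces}, Ann. of Math. {\bf 76} (1962), 446--463.

\bibitem{mpt}
N. Mok, J. Pila, J. Tsimerman, {\it Ax--Schanuel for Shimura varieties}, Ann. of Math. {\bf 189} (2019), 945--978.

\bibitem{moonen}
B. Moonen, {\it Linearity properties of Shimura varieties, I}, J. Algebraic Geom. {\bf 7} (1998), 539--567.

\bibitem{ku}
N. Khelifa, D. Urbanik, {\it Existence and density of typical Hodge loci}, preprint, 2023.

\bibitem{griffiths}
P. Griffiths, {\it Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES {\bf 38} (1970), 125--180.

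\end{thebibliography}
\end{document}
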